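# Loop States of the Hatano–Nelson Ring Realize a Continuum of Critical Exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** The complex-energy eigenstates of a disordered nonreciprocal ring were recently argued to be random Dirac critical states, with correlations decaying as $x^{-3/2}$. We prove this law for the lattice Hatano–Nelson model at any disorder strength for which the spectral loop exists, and obtain its amplitude and finite-size form. It is the simplest case of an asymptotic formula for the joint moments of any number of loop states at any number of distant points. For two states, the exponent $3/2$ is replaced by $1+\pi/\arccos(-\rho)$, where $\rho$ is a correlation coefficient given by an exact formula. This exponent varies continuously along the loop, and every value above 2 occurs. The density overlap of the two states vanishes as a power of the system size.

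---

*Introduction*—A disordered ring with nonreciprocal hopping has a loop of complex eigenvalues [1], whose position and spacing are known rigorously [2]. Less is known about the eigenvectors. Silvestrov found that at weak disorder their logarithmic amplitude is a Brownian bridge [3], and a random-walk profile is explicit for unidirectional hopping [4]. The exponential of a Brownian path is also the zero mode of a random-mass Dirac Hamiltonian, whose correlations are known from Liouville quantum mechanics [5–8].

Li, Zhang, and Zhang [9] connected these subjects through Hermitization and proposed that loop states obey $\langle|\psi(0)\psi(x)|^q\rangle\sim x^{-3/2}$. They use a long-wavelength expansion and a hard-wall approximation, and they rescale distances to compare with the lattice. This leaves open whether the law is exact at finite disorder and what its amplitude is. It also leaves open how different loop states are correlated. First-order theory builds them all from one random landscape, so that they share their peaks [3].

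Here we settle these questions for the lattice model. For one loop state on a ring of $L$ sites, we prove

$$
\langle|\psi(0)\psi(x)|^2\rangle\simeq\frac{1}{\sqrt{8\pi}\,\sigma}\,\frac{\sqrt L}{[x(L-x)]^{3/2}}, \tag{1}
$$

where $\sigma^2$ is the variance per site of $\ln|\psi|$. For two loop states at different energies, we prove

$$
\langle|\psi(0)\psi'(0)\psi(x)\psi'(x)|^q\rangle\simeq\frac{C_qL}{[x(L-x)]^{1+p}},\qquad p=\frac{\pi}{\arccos(-\rho)}, \tag{2}
$$

where $\rho$ is the correlation coefficient of the two logarithmic profiles and $C_q>0$. Angle brackets denote the disorder average. The symbol $\simeq$ means that the ratio tends to one as $x$ and $L-x$ diverge, at arbitrary relative rates. Both formulas follow from one theorem, which is proved in the Supplemental Material.

*Loop states and their covariance*—We consider

$$
H=\sum_{j\in\mathbb Z_L}\left(t_+c_j^\dagger c_{j+1}+t_-c_{j+1}^\dagger c_j+V_jc_j^\dagger c_j\right), \tag{3}
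$$

with $t_\pm=t\pm\gamma$ and $0<\gamma\le t$. The $V_j$ are independent, identically distributed, and bounded, with $\operatorname{Im}V_j\le0$ and independent real and imaginary parts. The law of $\operatorname{Re}V_j$ must dominate a positive multiple of Lebesgue measure on some interval $I$. Real box disorder of any width qualifies. So does complex box disorder, after a shift of the energy.

Put $\kappa=t_+t_-$ and $z_{j+1}=t_+\psi_{j+1}/\psi_j$. The eigenvalue equation becomes

$$
z_{j+1}=E-V_j-\kappa/z_j,\qquad S_n(E):=\ln\left|\frac{\psi_n}{\psi_0}\right|=\sum_{j=1}^n\ln\frac{|z_j|}{t_+}. \tag{4}
$$

For $\operatorname{Im}E>0$, this recursion contracts the upper half-plane. The upper part of the spectral loop is the curve

$$
\mathcal L=\{E:\operatorname{Im}E>0,\ \lambda(E)=0\},\qquad \lambda(E)=\lim_{n\to\infty}\langle S_n(E)\rangle/n .
$$

For real disorder, the lower part follows by complex conjugation.

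Fix distinct energies $E_1,\dots,E_d\in\mathcal L$ and drive their recursions with the same potentials. Let $\pi$ be the joint stationary law of $(z^1,\dots,z^d)$, with marginals $\pi_a$. The covariance matrix $\Sigma_{ab}=\lim n^{-1}\operatorname{Cov}[S_n(E_a),S_n(E_b)]$ is given by

$$
\begin{aligned}
\Sigma_{ab}&=\int\pi(dz)\operatorname{Cov}_V[\Lambda_a(z^a,V),\Lambda_b(z^b,V)],\\
\Lambda_a(z,v)&=\int\pi_a(d\tilde z)\ln|E_a-v-\kappa/z-\kappa/\tilde z| .
\end{aligned} \tag{5}
$$

By a *loop state at* $E_a$ we mean a normalized right eigenvector $\psi^a$ whose eigenvalue $E$ satisfies

$$
|\operatorname{Re}(E-E_a)|\le L^{-2/3},\qquad |\operatorname{Im}(E-E_a)|\le L^{-1/3}.
$$

Any measurable rule may be used to choose among these eigenvectors. They exist except on an event of probability smaller than every power of $1/L$. On that event, $\psi^a$ may be any unit vector.

*Joint correlations*—Let $h$ be the positive solution of $\sum_{ab}\Sigma_{ab}\partial_a\partial_bh=0$ in the orthant $\mathcal C=(0,\infty)^d$ that vanishes on the boundary. It is unique up to a factor and homogeneous of some degree $p\ge1$. For $d=1$, $p=1$. For $d=2$, making $\Sigma$ isotropic turns the quadrant into a wedge of angle $\arccos(-\rho)$, where $\rho=\Sigma_{12}/\sqrt{\Sigma_{11}\Sigma_{22}}$. This gives the value of $p$ in Eq. (2).

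**Theorem.** *The matrix $\Sigma$ is positive definite, and there is a function $A:(0,\infty)^d\to(0,\infty)$ with the following property. Fix $N\ge1$ and vectors $q_1,\dots,q_N\in(0,\infty)^d$, and put $Q_a=\sum_iq_{ia}$. Let the sites $x_1,\dots,x_N$, in cyclic order, divide the ring into arcs of lengths $\ell_1,\dots,\ell_N$. As $\min_i\ell_i\to\infty$,*

$$
\Big\langle\prod_{i=1}^N\prod_{a=1}^d|\psi^a(x_i)|^{q_{ia}}\Big\rangle\simeq
(2\pi L)^{d/2}\sqrt{\det\Sigma}\,\prod_{a=1}^d\frac{2}{\Gamma(Q_a/2)}\prod_{i=1}^N\frac{A(q_i)}{\ell_i^{\,p+d/2}}, \tag{6}
$$

*uniformly in the positions and in the rule that selects the states.*

Each factor has a simple origin. Exponentiating the normalizations, as in the Liouville method [6,8,10], confines the $d$-component walk $S$ to an orthant with soft walls. At each $x_i$ the walk must return to the corner, which costs $\ell_i^{-p-d/2}$ per arc. The eigenvalues adjust so that the walk closes around the ring. This divides the result by the free return density $(2\pi L)^{-d/2}(\det\Sigma)^{-1/2}$.

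The proof splits each arc into two short ends and a Brownian middle, following Denisov and Wachtel's treatment of independent increments in cones [11]. Related local limit theorems cover matrix products on a half-line [12] and nonlattice walks in cones [13]. Our walk has dependent increments, soft walls, and an energy-dependent drift, so we derive the required estimates directly.

*Criticality of a single state*—Take $d=1$ and write $\Sigma=\sigma^2$. The case $N=1$ shows that every participation moment has a finite positive limit,

$$
P_q=\lim_{L\to\infty}\Big\langle\sum_j|\psi_j|^q\Big\rangle=\frac{\sqrt{8\pi}\,\sigma A(q)}{\Gamma(q/2)} .
$$

Eliminating $A(q)$ from the case $N=2$ gives, for every $q>0$,

$$
\langle|\psi(0)\psi(x)|^q\rangle\simeq\frac{\Gamma(q/2)^2P_q^2}{\sqrt{8\pi}\,\sigma\,\Gamma(q)}\,\frac{\sqrt L}{[x(L-x)]^{3/2}} . \tag{7}
$$

For $1\ll x\ll L$, this proves the law proposed in Ref. [9]. Normalization gives $P_2=1$, which yields Eq. (1) and, more generally,

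$$
\Big\langle\prod_{i=1}^N|\psi(x_i)|^2\Big\rangle\simeq\frac{(8\pi\sigma^2)^{-(N-1)/2}}{(N-1)!}\,\frac{\sqrt L}{(\ell_1\cdots\ell_N)^{3/2}} . \tag{8}
$$

Comtet and Texier obtained this expression for the continuum Dirac zero mode [8, Eq. (14)], with their parameter $\alpha$ equal to $2\sigma^2$. It is therefore asymptotically exact for Hatano–Nelson eigenvectors at strong disorder too, with all lattice effects contained in $\sigma$.

*Continuously varying exponents*—For $d=2$, positive definiteness gives $|\rho|<1$, so $1<p<\infty$. The case $N=2$ of the theorem is Eq. (2).

**Density overlap.** The case $N=1$ gives

$$
\Big\langle\sum_j|\psi_j|^2|\psi'_j|^2\Big\rangle\simeq8\pi\sqrt{\det\Sigma}\;A(2,2)\,L^{1-p}. \tag{9}
$$

States at two fixed, distinct points of $\mathcal L$ thus have vanishing overlap, however weak the disorder. The decay is slow when $\rho$ is close to one, which is consistent with the clustering seen in finite rings [3,9].

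**Unidirectional hopping.** For $t=\gamma$ we have $\kappa=0$. By Eq. (5), $\rho$ is then the correlation coefficient of $\ln|E_1-V|$ and $\ln|E_2-V|$.

**Weak disorder.** Let $V$ be uniform on $[-W,W]$. As $W\to0$, the loop tends to $E=2t\cos k+2i\gamma\sin k$, and $z=t_+e^{ik}+O(W)$ for fixed $0<k<\pi$. Expanding $\Lambda_a$ in $v$ gives

$$
\Sigma_{ab}=\frac{W^2}{3}\,[\alpha(k_a)\alpha(k_b)+O(W)],\qquad
\alpha(k)=\operatorname{Re}\frac{1}{2\gamma\cos k+2it\sin k}. \tag{10}
$$

The leading term agrees with the zero-mode envelope of Ref. [9]. It has rank one and gives only $\rho=\pm1$, so it misses the exponents in Eq. (2). It also vanishes at $k=\pi/2$, where the theorem still guarantees $\sigma>0$.

For $k_1<\pi/2<k_2$, Eq. (10) gives $\rho\to-1$ and hence $p\to\infty$ as $W\to0$. At fixed $W$, the matrix $\Sigma$ is continuous in the energies, so $p\to1$ as $E_2\to E_1$. Moving $E_2$ along the arc between these two positions shows that every $p\in(1,\infty)$ occurs for sufficiently small $W$.

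*Conclusions*—Each loop state of the Hatano–Nelson ring has exactly the long-distance correlations of a random Dirac zero mode. Jointly, the loop states have a continuum of exponents, determined by the covariance matrix (5). The proof covers single-band nearest-neighbor chains at fixed, distinct energies above the range of $\operatorname{Im}V$. It does not treat multiband chains, the points where the loop meets the real axis, or energies that merge as $L$ grows.

### References

[1] N. Hatano and D. R. Nelson, Phys. Rev. Lett. **77**, 570 (1996).

[2] I. Ya. Goldsheid and B. A. Khoruzhenko, Phys. Rev. Lett. **80**, 2897 (1998); arXiv:math-ph/0209005.

[3] P. G. Silvestrov, Phys. Rev. B **58**, R10111 (1998).

[4] S. Ghosh and S. Flach, arXiv:2601.07236.

[5] K. Broderix and R. Kree, Europhys. Lett. **32**, 343 (1995).

[6] D. G. Shelton and A. M. Tsvelik, Phys. Rev. B **57**, 14242 (1998).

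[7] L. Balents and M. P. A. Fisher, Phys. Rev. B **56**, 12970 (1997).

[8] A. Comtet and C. Texier, arXiv:cond-mat/9707313.

[9] B. Li, S. Zhang, and R. Zhang, *Non-Hermitian Delocalization Realizes Random Dirac Criticality in One Dimension*, arXiv:2606.12089.

[10] I. I. Kogan, C. Mudry, and A. M. Tsvelik, Phys. Rev. Lett. **77**, 707 (1996).

[11] D. Denisov and V. Wachtel, Ann. Probab. **43**, 992 (2015).

[12] I. Grama, J.-F. Quint, and H. Xiao, arXiv:2410.05897.

[13] T. D. C. Pham, M. Peigné, and D. T. Son, arXiv:2603.26228.

[14] R. Bañuelos and R. G. Smits, Probab. Theory Relat. Fields **108**, 299 (1997).

---

# Supplemental Material

Constants $C,c>0$ depend only on the model, the energies $E_a$, and the exponents $q_{ia}$, unless stated otherwise. The notation $O(n^{-\infty})$ means $O(n^{-K})$ for every $K$. Lengths are taken large, and bounded lengths are absorbed into constants. The norm $\|G\|$ is the supremum of $|G|$ plus its Lipschitz constant.

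## I. Transfer matrix and quantization

**Contraction.** Let $E$ range over small discs around the $E_a$, on which $\operatorname{Im}E\ge c_0>0$. For large $C_0$, the recursion (4) preserves the convex set $D=\{\operatorname{Im}z\ge c_0,\ |z|\le C_0\}$. Since $\operatorname{Im}z_{j+1}\ge c_0+\kappa\operatorname{Im}z_j/|z_j|^2$,

$$
\left|\frac{\partial z_n}{\partial z_0}\right|=\prod_{j<n}\frac{\kappa}{|z_j|^2}\le\prod_{j<n}\vartheta\,\frac{\operatorname{Im}z_{j+1}}{\operatorname{Im}z_j}\le C\vartheta^n,\qquad \vartheta=1-\frac{c_0}{C_0}. \tag{S1}
$$

The stationary law $\pi$ therefore exists and is unique. Each $z_n$ is analytic and bounded, hence uniformly Lipschitz, in $E$.

Put $\Phi_n=\sum_{j=1}^n\ln(z_j/t_+)$, so that $S_n=\operatorname{Re}\Phi_n$. By (S1), changing $z_0$ by $\Delta$ changes every $\Phi_n$ by at most $C|\Delta|$. Changing one potential changes every $\Phi_n$ by at most $C$. Also $\langle\Phi_n\rangle=n\varphi(E)+O(1)$, where $\varphi$ is analytic and $\operatorname{Re}\varphi=\lambda$. McDiarmid's bounded-differences inequality gives

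$$
\mathbb P(|\Phi_n-n\varphi|\ge s)\le Ce^{-cs^2/n}. \tag{S2}
$$

**Dependence on one site.** We have $z_1\cdots z_n=\det(E-J_n)$, where $J_n$ is tridiagonal with off-diagonal entries $\sqrt\kappa$ and diagonal $V_0+\kappa/z_0,V_1,\dots,V_{n-1}$. Its eigenvalues are bounded and lie in the closed lower half-plane. Thus $\operatorname{Im}\Phi_n'\le-cn$, and $\partial\lambda/\partial\operatorname{Im}E\ge c$.

The Schur complement at site $j$ gives

$$
S_n=\ln|w_j-V_j|+(\text{terms independent of }V_j),\qquad w_j=E-\kappa/z_j-\kappa/\tilde z_j . \tag{S3}
$$

Here $\tilde z_j$ comes from running the recursion backward over the sites $n-1,\dots,j+1$.

Now reveal the potentials from left to right. By (S3) and (S1), the $j$th martingale difference of the vector $S_n=(S_n(E_a))_a$ has the covariance (5), up to $O(\vartheta^j+\vartheta^{n-j})$. Hence $\operatorname{Cov}S_n=n\Sigma+O(1)$. Equation (5) also shows that $\Sigma$ is Lipschitz in the energies.

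**Eigenvalue condition.** We use the transfer-matrix description of the eigenvalues, as in Ref. [2]. For large $L$, the map $z_0\mapsto z_L$ has a unique fixed point $z^\circ\in D$. A superscript $\circ$ marks quantities started from it.

The transfer matrix around the ring has determinant $(t_-/t_+)^L$ and an eigenvalue $e^{\Phi_L^\circ}$. By (S1), that eigenvalue has modulus greater than $(t_-/t_+)^{L/2}$, so the other has modulus less than one. Consequently, $E$ is an eigenvalue of $H$ exactly when $\Phi_L^\circ(E)\in2\pi i\mathbb Z$. The eigenvector is then $\psi_n\propto e^{\Phi_n^\circ}$.

Apply (S2) on a net of energies of mesh $1/L$, and use Cauchy's estimate on slightly smaller discs. This gives an event $\Omega_L$ of probability $1-O(L^{-\infty})$ on which

$$
|\Phi_n-n\varphi|+|\Phi_n'-n\varphi'|\le C\sqrt L\ln L \tag{S4}
$$

for all $n\le L$, all $E$, and every fixed $z_0$. The same bound holds for $\Phi_n^\circ$.

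On $\Omega_L$, the curve $S_L^\circ=0$ is a graph of bounded slope over the real direction. The eigenvalues lie on it with spacing of order $1/L$. It meets the vertical line through $E_a$ at a point $E_a^*=E_a+O(L^{-1/2}\ln L)$. Thus loop states at $E_a$ exist, and their eigenvalues $E$ lie within $CL^{-2/3}$ of $E_a^*$.

By (S4), $(\Phi_n^\circ)'=(n/L)(\Phi_L^\circ)'+O(\sqrt L\ln L)$. Integrate this from $E_a^*$ to $E$, where $S_L^\circ$ vanishes at both ends. We obtain

$$
\max_{n\le L}|S_n^\circ(E)-S_n^\circ(E_a^*)|\le CL^{-1/6}\ln L . \tag{S5}
$$

This removes the dependence on the selection rule.

## II. Local limit estimates

**The confined walk.** Parametrize the vertical line through $E_a$ by $\mu_a=\lambda(E)$. We call $\mu\in\mathbb R^d$ *admissible for* $n$ if $|\mu|\le n^{-1/2}\ln^2n$. It is then admissible for all smaller large lengths.

From now on, $z_n\in D^d$, $S_n\in\mathbb R^d$, and $\pi$ refer to the energies labeled by $\mu$, while $\Sigma$ is evaluated at $\mu=0$. Put $Y_n=y-S_n$ and $U(y)=\sum_ae^{-2y_a}$. Define the transfer operator $T$ by

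$$
T^nG(z,y)=\Big\langle e^{-\sum_{j=0}^{n-1}U(Y_j)}\,G(z_n,Y_n)\Big\rangle,\qquad z_0=z. \tag{S6}
$$

Write $\bar G(y)=\int G(z,y)\,\pi(dz)$. For $G\ge0$,

$$
\|\overline{T^nG}\|_1\le\|\bar G\|_1,\qquad \|T^nG\|\le C\|G\|. \tag{S7}
$$

The first bound follows from stationarity. For the second, note that the weight in (S6) is Lipschitz in the supremum norm of the path, because $ue^{-u}\le1$, and use (S1).

Let $\phi_n$ be the Gaussian density with mean $-n\mu$ and covariance $n\Sigma$. Let $\zeta$ be an independent random vector whose density is a Schwartz function with compactly supported Fourier transform.

**Lemma 1.** *The matrix $\Sigma$ is positive definite. For admissible $\mu$, any starting point, and any $G\ge0$,*

$$
\langle G(z_n,Y_n)\rangle=\int\phi_n(y'-y)\bar G(y')\,dy'+O(n^{-d/2-1/9})\|\bar G\|_1+O(n^{-\infty})\|G\|. \tag{S8}
$$

*Moreover, the law of $Y_n-y+\zeta/n$ is within $O(n^{-1/10})$ of $\phi_n$ in total variation.*

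*Proof.* Put $r=\lceil\ln^2n\rceil$ and condition on the last $r$ potentials. We estimate the characteristic function of $S_n$ in two ranges.

First let $|\xi|\le n^{-1/2}\ln^2n$. Divide the chain into about $n^{1/4}$ blocks of length about $n^{3/4}$. Restart $z$ at a fixed point in each block, and resample the conditioned potentials. This changes $S_n$ by $O(n^{1/4})$ and makes the block sums independent.

Their means add to $n\mu+O(n^{1/4})$, and their covariances add to $n\Sigma+O(\sqrt n\ln^2n)$. By (S2), each has centered third absolute moment $O(n^{9/8})$. Expanding each characteristic function to third order gives

$$
\langle e^{i\xi\cdot(S_n-n\mu)}\rangle=e^{-n\xi\cdot\Sigma\xi/2}+O(n^{-1/8}\ln^6n). \tag{S9}
$$

For larger $\xi$, single out the sites $j=r,2r,\ldots\le n-2r$. Condition on all other potentials and on all imaginary parts. Starting from a reference value in $I$, switch on the selected real parts one at a time. By (S3) and (S1),

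$$
S_n(E_a)=\text{const}+\sum_j\ln|w_j^a-V_j|+O(n\vartheta^r),
$$

where $w_j^a$ is evaluated with the other selected sites at the reference value. The summands are now independent.

Fix $v_0$ in the support of $V$ with $\operatorname{Re}v_0\in I$. Call a selected site *good* if its imaginary part, and the other potentials within a large fixed distance, are sufficiently close to those of the constant configuration $v_0$. These events are independent and have probability at least $c$. Thus at least $cn/r$ sites are good, except with probability $e^{-cn/r}$.

At a good site, $w_j^a-i\operatorname{Im}V_j$ is as close as we wish to

$$
w_*^a=\operatorname{Re}v_0+\sqrt{(E_a-v_0)^2-4\kappa},\qquad \operatorname{Im}w_*^a>0.
$$

These points are distinct, because squaring is injective on the upper half-plane. For any unit vector $\omega$, the function

$$
f(u)=\sum_a\omega_a\ln|w_*^a-u|
$$

is nonconstant on $I$, since its derivative is a rational function with a pole at each $w_*^a$ for which $\omega_a\ne0$. By compactness, its oscillation is at least $c$ and its Lipschitz constant is at most $C$. Both bounds are uniform in $\omega$ and persist under small changes of the $w_*^a$.

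The law of $f(\operatorname{Re}V)$ therefore dominates a fixed multiple of Lebesgue measure on an interval of length $c$. So each good site contributes a factor of modulus at most $1-c\min(|\xi|^2,1)$. Hence

$$
|\langle e^{i\xi\cdot S_n}\rangle|\le e^{-c(n/r)\min(|\xi|^2,1)}+e^{-cn/r}+C|\xi|n\vartheta^r. \tag{S10}
$$

For each fixed $K$, this is $O(n^{-\infty})$ when $n^{-1/2}\ln^2n\le|\xi|\le Cn^K$. A null vector of $\Sigma$ would make (S9) and (S10) contradict each other at $|\xi|=n^{-1/2}\ln^2n$. Thus $\Sigma>0$.

Fourier inversion now shows that, for each $K\ge1$, the conditional density of $Y_n-y+n^{-K}\zeta$ is $\phi_n+O(n^{-d/2-1/9})$, uniformly. Integrating over a ball of radius $\sqrt n\ln n$ about the mean, and using (S2) outside it, gives the total variation bound.

Finally, run the last $r$ steps from an independent point with law $\pi$. The resulting point $\hat z$ has law $\pi$, is independent of the earlier potentials, and satisfies $|\hat z-z_n|\le C\vartheta^r$. Replacing $(z_n,Y_n)$ by $(\hat z,Y_n+n^{-K}\zeta)$ costs $O(n^{-K})\|G\|$. This proves (S8). ∎

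**Brownian motion in the orthant.** Let $\mathcal K_n(y,y')$ be the transition density of driftless Brownian motion with covariance $\Sigma$, killed on leaving $\mathcal C$. Extend $\mathcal K_n$ and $h$ by zero outside $\mathcal C$. The kernel is symmetric and obeys Brownian scaling. Since $\mathcal C$ is convex, $|\nabla h|\le C|y|^{p-1}$.

We use the following standard facts [11,14], with $h$ suitably normalized and some $\epsilon_0>0$:

$$
\begin{gathered}
\int\mathcal K_n(y,y')h(y')\,dy'=h(y),\qquad \int\mathcal K_n(y,y')\,dy'\le C\,(|y|/\sqrt n)^p,\\
\mathcal K_1(y,y')=h(y)h(y')+O(s^{2p+\epsilon_0})\quad\text{for }|y|,|y'|\le s\le1 .
\end{gathered} \tag{S11}
$$

The last formula isolates the first term of the Bessel series for the heat kernel of a cone [14]. With drift $-\mu$, the kernel is

$$
\mathcal K_n^\mu(y,y')=\mathcal K_n(y,y')\,e^{-\mu\cdot\Sigma^{-1}(y'-y)}\,\mathcal E_n,\qquad \mathcal E_n=e^{-n\mu\cdot\Sigma^{-1}\mu/2}.
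$$

Equivalently, it is $\phi_n(y'-y)$ times the probability that the bridge from $y$ to $y'$ stays in $\mathcal C$. That probability does not depend on $\mu$.

**Lemma 2.** *There is $\delta\in(0,1)$ such that, for admissible $\mu$, all $(z,y)$, and any $G\ge0$,*

$$
T^nG(z,y)=\int\mathcal K_n^\mu(y,y')\bar G(y')\,dy'+O(n^{-d/2-\delta})\|\bar G\|_1+O(n^{-\infty})\|G\|. \tag{S12}
$$

*Proof.* Use $M=\lfloor n^\beta\rfloor$ blocks of length about $\ell=n/M$, with $\beta>0$ small. Add to each block increment an independent copy of $\zeta$ divided by the block length. Let $\tilde Y_0,\dots,\tilde Y_{M-1}$ be the resulting positions at the starts of the blocks. By Lemma 1 and the Markov property, their joint law is within $CM\ell^{-1/10}$ of that of a Gaussian walk in total variation.

Put $b=\sqrt\ell\ln^3n$ and $\mathbf 1=(1,\dots,1)$. Except with probability $O(n^{-\infty})$, the smoothing moves each position by at most one, and the walk moves by less than $b/2$ within each block. Up to $O(n^{-\infty})$, the weight in (S6) then lies between the indicators of the events

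$$
\{\tilde Y_i\in\mathcal C+b\mathbf 1\text{ for all }i\}\quad\text{and}\quad\{\tilde Y_i\in\mathcal C-b\mathbf 1\text{ for all }i\}.
$$

For either indicator, apply (S8) to the last block. Then replace its starting point by $\tilde Y_{M-1}$, and replace the $\tilde Y_i$ by the Gaussian walk. Since $\phi_\ell\le C\ell^{-d/2}$ and $|\nabla\phi_\ell|\le C\ell^{-(d+1)/2}$, these steps cost at most

$$
Cn^{-d/2}M^{1+d/2}\ell^{-1/10}\|\bar G\|_1+O(n^{-\infty})\|G\|.
$$

Up to probability $O(n^{-\infty})$, the Gaussian events lie between the events that Brownian motion stays in $\mathcal C+b\mathbf 1$ and in $\mathcal C-2b\mathbf 1$ throughout $[0,n]$.

It remains to remove these shifts. The minimum of coordinate $a$ of the bridge lies below $u\le\min(y_a,y_a')$ with probability $\exp[-2(y_a-u)(y_a'-u)/(n\Sigma_{aa})]$. Its density is thus at most $Cn^{-1/2}(1+|y'-y|/\sqrt n)$. Shifting the walls by $O(b)$ therefore changes the kernel by at most $Cn^{-d/2}M^{-1/2}\ln^5n$. For small $\beta$, both errors have the form stated in (S12). ∎

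## III. The propagator at long distances

**The two ends of an arc.** Set $\eta=\delta/(2p)$ and $\delta_1=\eta/3$. We call $\mu$ *negligible for* $m$ if $|\mu|\le m^{-1/2-\delta_1}$. In that case $\mathcal K_m^\mu=\mathcal K_m+O(m^{-d/2-\delta_1})$. So (S12) holds with the driftless kernel and with $\delta_1$ in place of $\delta$.

For $R\ge1$, let $\mathcal G_R$ be the set of functions $g(z,y)\ge0$ that have $\|g\|\le1$ and vanish for $|y|>R$. Define

$$
h_m=T^mh,\qquad \nu_m(g)=\int h(y)\,\overline{T^mg}(y)\,dy .
$$

**Lemma 3.** *Let $g\in\mathcal G_R$, and let $\mu$ be negligible for the largest length involved. The following statements hold uniformly in $z$, $y$, $R$, $g$, and $\mu$.*

*(a) $T^m1\le m^{-p/2+o(1)}(1+|y|)^p$ and $\|\overline{T^mg}\|_1\le m^{-p/2+o(1)}R^{p+d}$.*

*(b) If $m_2\ge2m$, then $|h_{m_2}-h_m|\le Cm^{-\delta_1/2}(1+|y|)^p$. If also $m\ge R^2$, then $|\nu_{m_2}(g)-\nu_m(g)|\le Cm^{-\delta_1/2}R^{p+d}$. Moreover, $h_m\le C(1+|y|)^p$ and $\nu_m(g)\le CR^{p+d}$ for all $m$.*

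*(c) At $\mu=0$, $h_m$ converges to a continuous function $h_\infty>0$ with $Th_\infty=h_\infty$. Also $\nu_m$ converges to a nonzero measure $\nu$ of polynomial growth.*

*Proof.* By (S2), $T^mg\le C\exp[-c(|y|-R)_+^2/m]$. This bound and (S2) justify the truncations below.

Apply Lemma 2 to the functions $1$ and $h$, cut off at distance $\sqrt m\ln m$ from $y$. By (S11),

$$
T^m1\le C(|y|/\sqrt m)^p+m^{-\delta_1+o(1)}, \tag{S13}
$$

$$
|T^mh-h|\le m^{-\delta_1+o(1)}(|y|+\sqrt m)^p. \tag{S14}
$$

Next let $G=T^jg$, with $0\le j\le m$ and $R\le\sqrt m$. This function is negligible outside the radius $R'=R+\sqrt j\ln m$, and $\|G\|\le C$ by (S7). Integrate Lemma 2 over $|y|\le3\sqrt m\ln m$, against $1$ and against $h$. Symmetry of $\mathcal K_m$ and (S11) give

$$
\|\overline{T^mG}\|_1\le\big[C(R'/\sqrt m)^p+m^{-\delta_1+o(1)}\big]\|\bar G\|_1+O(m^{-\infty}), \tag{S15}
$$

$$
|\nu_{m+j}(g)-\nu_j(g)|\le m^{p/2-\delta_1+o(1)}\|\bar G\|_1+O(m^{-\infty}). \tag{S16}
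$$

(a) Let $c_m$ be the smallest constant for which both bounds hold with $c_mm^{-p/2}$ in place of $m^{-p/2+o(1)}$. Put $m'=\lceil m^{1-\delta_1/p}\rceil$, so that $(m'/m)^{p/2}\ge m^{-\delta_1/2}$.

If $1+|y|\ge\sqrt{m'}$, the first bound holds with a fixed constant by (S13). If $R\ge\sqrt{m'}$, the second holds with a fixed constant by (S15) with $j=0$, or by (S7) when $R>\sqrt m$.

In the remaining cases, write $T^m1=T^{m'}T^{m-m'}1$ and $T^mg=T^{m-m'}T^{m'}g$. After $m'$ steps, the relevant radius is at most $2\sqrt{m'}\ln m$. By (S13) and (S15), the other $m-m'$ steps contribute a factor at most $C(\ln m)^p(m'/m)^{p/2}$. Hence

$$
c_m\le C(\ln m)^pc_{m'}+C .
$$

Induction gives $c_m\le C_\epsilon m^\epsilon$ for every $\epsilon>0$.

(b) First let $2m\le m_2\le4m$. Apply $T^m$ to (S14), taken at length $m_2-m$. By (a) and $T^m1\le1$,

$$
T^m\big[(|y|+\sqrt m)^p\big]\le m^{o(1)}(1+|y|)^p.
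$$

This proves the estimate for $h_m$. The estimate for $\nu_m$ follows from (S16), with $j=m$ and step length $m_2-m$, together with (a). For general $m_2$, sum along a sequence of lengths with successive ratios in $[2,4]$. The uniform bounds follow by starting from a fixed length for $h_m$. For $\nu_m$, use the Gaussian bound on $T^mg$ up to lengths of order $R^2$, and the difference estimate beyond.

(c) Convergence, continuity, invariance, and the growth bounds follow from (b). For $y/\sqrt m$ near $\mathbf 1$, (S14) and (b) give $h_\infty=h(y)+o(m^{p/2})>0$. By Lemma 1, the walk reaches this region from any fixed starting point with positive probability, once $m$ is large. The weight in (S6) is strictly positive, so $h_\infty=T^mh_\infty>0$ everywhere.

Finally, take $g=f(y/\sqrt m)$, where $f$ is a fixed bump function supported in $\mathcal C\cap\{|y|<1\}$. Equation (S16) with $j=0$, followed by (b), gives $\nu(g)=m^{(p+d)/2}[\int hf+o(1)]>0$. ∎

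**A whole arc.** We now join the two ends by a Brownian middle.

**Lemma 4.** *There are $K_0,\delta_2>0$ such that the following holds with $w(y)=e^{-U(y)}(1+|y|)^{K_0}$. Fix $c>0$ and a continuous $g$ with $|g|\le e^{-c|y|}$. As $n\to\infty$, uniformly in $(z,y)$ and admissible $\mu$,*

$$
n^{p+d/2}T^ng=\mathcal E_n\,h_\infty\,\nu(g)+o(1)\,w, \tag{S17}
$$

$$
n^{p+d/2}T^n|g|\le C_c\,(\mathcal E_n+n^{-\delta_2})\,w. \tag{S18}
$$

*Proof.* First take $g\in\mathcal G_R$. Put $m=\lfloor n^{1-\eta}\rfloor$, so that $\mu$ is negligible for $m$, and write $T^n=T^mT^{n-2m}T^m$.

Suppose that $1+|y|$ and $R$ are at most $\sqrt m$. Up to $O(n^{-\infty})$, the endpoints $y_1,y_2$ of the middle part lie within $2\sqrt m\ln m$ of the origin. There, (S11) and scaling give

$$
n^{p+d/2}\mathcal K^\mu_{n-2m}(y_1,y_2)=\mathcal E_nh(y_1)h(y_2)+O(m^pn^{-2\delta_2})
$$

for some $\delta_2\in(0,\delta/4]$. We used $|\mu|\sqrt m\le n^{-\eta/2}\ln^2n$ to control the drift factors. On the same scale, the error of Lemma 2 is $n^{p-\delta}\le Cm^pn^{-\delta/2}$.

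Apply Lemma 2 to $G=T^mg$, and then apply the remaining $T^m$. By Lemma 3(a), the two ends cancel the factor $m^p$ in the error, up to $m^{o(1)}$. Therefore

$$
n^{p+d/2}T^ng=\mathcal E_nh_m\nu_m(g)+O(n^{-\delta_2})\,[(1+|y|)R]^{K_0-1}. \tag{S19}
$$

For large $K_0$, this also holds when $1+|y|$ or $R$ exceeds $\sqrt m$, because $T^ng\le1$.

By Lemma 3(b), $h_m$ and $\nu_m(g)$ are uniformly close to their values at a large fixed length $m_0$. Those values are continuous in $\mu$, and admissible $\mu$ tend to zero. Hence $h_m\to h_\infty$ locally uniformly and $\nu_m(g)\to\nu(g)$, uniformly in admissible $\mu$.

Now dominate $e^{-c|y|}$ by a sum of functions in $\mathcal G_R$, $R=1,2,\dots$, with exponentially decreasing coefficients. Then (S19) gives (S18), with weight $(1+|y|)^{K_0}$ in place of $w$. A continuous $g$ can be approximated, within any multiple of $e^{-c|y|/2}$, by a compactly supported Lipschitz function. This gives (S17) with the same weight.

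To recover the factor $e^{-U}$, apply these estimates at length $n-1$ in

$$
T^ng=e^{-U(y)}\langle T^{n-1}g(z_1,Y_1)\rangle .
$$

The step $Y_1-y$ is bounded, and $Th_\infty=h_\infty$ at $\mu=0$. This also shows that $h_\infty\le Cw$. ∎

## IV. Wave function correlation

We may take $x_1=0$, by translation invariance. For a path $S$, define

$$
\mathcal O(S)=\prod_a\frac{\exp\big(\sum_iq_{ia}S^a_{x_i}\big)}{\big(\sum_{j=0}^{L-1}e^{2S_j^a}\big)^{Q_a/2}}\le1 .
$$

The function $\ln\mathcal O$ is Lipschitz in the supremum norm, with a constant independent of $L$. Let $\mu^*$ label the energies $E_a^*$. By (S5), the product of amplitudes in Eq. (6) equals $e^{o(1)}\mathcal O(S^\circ(\mu^*))$ on $\Omega_L$.

**Imposing the eigenvalue condition.** Fix $\epsilon\in(0,1)$. Let $\chi$ be a continuous probability density supported in $|y|\le\epsilon$. Let $\{u_\tau\}$ be a finite Lipschitz partition of unity on $D^d$, with supports of diameter at most $\epsilon$. Choose $z_\tau$ in the support of $u_\tau$, and use a superscript $\tau$ for the chain started there. Define

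$$
X=L^d\sum_\tau\int_{|\mu|\le L^{-1/2}\ln^2L}d\mu\;u_\tau(z_L^\tau)\,\chi(S_L^\tau)\,\mathcal O(S^\tau).
$$

On $\Omega_L$, component $a$ of $S_L^\tau$ depends only on $\mu_a$ and has derivative $L[1+o(1)]$. Thus $L^d\int\chi(S_L^\tau)\,d\mu=1+o(1)$. Wherever $\chi(S_L^\tau)\ne0$, we have $|\mu-\mu^*|\le C/L$, and so $z_L^\tau=z^\circ(\mu^*)+O(1/L)$. Since $\sum_\tau u_\tau=1$, the weights multiplying $\mathcal O$ in $X$ have total mass $1+o(1)$.

If also $u_\tau(z_L^\tau)\ne0$, then $|z_\tau-z^\circ|\le2\epsilon$. This gives $|S_L^\circ(\mu)|\le C\epsilon$, hence $|\mu-\mu^*|\le C\epsilon/L$, and finally

$$
\max_{j\le L}|S_j^\tau(\mu)-S_j^\circ(\mu^*)|\le C\epsilon .
$$

Outside $\Omega_L$, $X$ is at most polynomial in $L$. Consequently,

$$
\Big\langle\prod_{i,a}|\psi^a(x_i)|^{q_{ia}}\Big\rangle=e^{O(\epsilon)+o(1)}\langle X\rangle+O(L^{-\infty}). \tag{S20}
$$

**Evaluating the average.** Apply the identity

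$$
Z^{-Q/2}=\frac{2}{\Gamma(Q/2)}\int_{\mathbb R}dy\,e^{-Qy}\exp(-Ze^{-2y})
$$

to each normalization factor in $\mathcal O$. Put $e_i(y)=e^{-q_i\cdot y}$ and $g_{\tau,y}(z',y')=u_\tau(z')\chi(y-y')$. The Markov property gives the exact formula

$$
\langle X\rangle=\prod_a\frac{2}{\Gamma(Q_a/2)}\;L^d\sum_\tau\int d\mu\int dy\,\big[e_1T^{\ell_1}e_2T^{\ell_2}\cdots e_NT^{\ell_N}g_{\tau,y}\big](z_\tau,y). \tag{S21}
$$

Every $\mu$ in the integral is admissible for every $\ell_i$. The functions $e_iw$ and $e_ih_\infty$ decay exponentially in all directions, because all $q_{ia}>0$. We can therefore apply (S17) from right to left, bounding each propagated error by (S18). Define

$$
A(q)=\int e^{-q\cdot y}\,h_\infty(z,y)\,\nu(dz,dy).
$$

This is finite, and it is positive by Lemma 3(c).

Substitute $\mu=s/\sqrt L$ and note that $\prod_i\mathcal E_{\ell_i}=\mathcal E_L$. For fixed $s$ and $y$, the bracket in (S21), multiplied by $\prod_i\ell_i^{\,p+d/2}$, converges to

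$$
e^{-s\cdot\Sigma^{-1}s/2}\,e_1(y)\,h_\infty(z_\tau,y)\,\nu(g_{\tau,y})\prod_{i=2}^NA(q_i).
$$

To pass to the limit under the integrals, use $g_{\tau,y}\le C_\epsilon e^{c|y|}e^{-c|y'|}$ with $c$ small. At least one arc has length at least $L/N$. So (S18) bounds the rescaled integrand by

$$
C_\epsilon\,e_1(y)\,w(y)\,e^{c|y|}\big(e^{-c'|s|^2}+L^{-\delta_2}\big).
$$

The first term is integrable. The second has vanishing integral over $|s|\le\ln^2L$. The integral over $\mu$, with its prefactor $L^d$, thus contributes $(2\pi L)^{d/2}\sqrt{\det\Sigma}$.

Finally let $\epsilon\to0$. Continuity and exponential decay of $e_1h_\infty$ give

$$
\sum_\tau\int dy\,e_1(y)\,h_\infty(z_\tau,y)\,\nu(g_{\tau,y})\longrightarrow A(q_1).
$$

The error $O(L^{-\infty})$ in (S20) is negligible, since the main term is at least a fixed negative power of $L$. No estimate depended on the selection rule or on the ratios of the arc lengths. This proves Eq. (6). ∎
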